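\documentclass[12pt,leqno]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\begin{center}
{\LARGE Long-Run Polarization in Dynamic\\[4pt] Allocation without Money\par}
\vskip 1em
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A principal repeatedly decides whether to supply a costly good to an agent whose private value follows a Markov chain. There are no transfers. Guo and H\"orner showed that with two values the optimal mechanism polarizes in the long run. I prove polarization for any finite number of values and any transition matrix with positive entries, provided the discount factor exceeds an explicit threshold. Under every optimal mechanism, almost surely, either a date arrives after which only the highest value is served, or the probability of supply converges to one. For a class of chains that contains all two-value chains and all renewal chains, polarization occurs in finite time at every discount factor. The proofs do not require knowing which incentive constraints bind.
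\end{abstract}

\section{Introduction}\label{sec:intro}

Organizations often distribute resources without charging for them. Hospitals assign nursing time, universities assign instrument time, and firms approve projects, although only the recipient knows what the resource is worth. Repetition helps: granting a request today can reduce what the recipient receives later, and such links bring patient parties close to efficiency \citep{JS,ET}. But each link is a promise that must eventually be kept. Where do these promises take an optimally designed relationship?

\citet{GH} answer this question when the agent's value follows a two-state Markov chain. They solve for the optimal mechanism and find \emph{polarization}: in the long run, the agent receives the good either always or never. To my knowledge, the question has been open for more than two persistent values. The state of the problem is then a vector of promised utilities with one coordinate for each value, and incentive constraints can bind in both directions and between nonadjacent values. I determine the long-run outcome without solving for the mechanism.

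The first result holds at every discount factor. It assumes that transitions do not magnify proportional differences between values. This is true of every two-value chain, and of every chain in which the value either persists or is redrawn. Every optimal mechanism then serves the highest value and refuses the lowest up to a random date with a geometrically bounded tail, and the first exception is irreversible. If the exception refuses the highest value, the agent is \emph{rationed}: no other value is ever served again. If it serves the lowest value, he receives the good in every later period (Theorem~\ref{thm:all}).

The second result drops the assumption on transitions. Take any transition matrix with positive entries and any discount factor above an explicit threshold. Under every optimal mechanism, almost surely, either the agent is rationed from some date on or the probability of supply converges to one (Theorem~\ref{thm:patient}). Values may be negatively correlated, and transitions need not be ordered by stochastic dominance. One case is not covered by either theorem: a discount factor below the threshold combined with a chain that fails the first assumption.

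As an example, suppose a day on a shared instrument costs $2$ and is worth $1$, $4$, or $5$ to a laboratory. Transitions are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
& \multicolumn{3}{c}{Tomorrow's value}\\
Today's value & $1$ & $4$ & $5$\\
\hline
$1$ & $1/2$ & $1/4$ & $1/4$\\
$4$ or $5$ & $1$ & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
Let the laboratory use the instrument whenever it did not use it the day before. At discount factors of at least $4/9$, this rule is efficient forever. Now suppose that each day the value is instead redrawn uniformly with an arbitrarily small positive probability. Then every optimal mechanism, almost surely and in finite time, either stops serving the value $4$ or starts serving the value $1$ without exception (Appendix~\ref{app:scope}).

Section~\ref{sec:model} sets out the model. Sections~\ref{sec:all} and~\ref{sec:patient} contain the two theorems, and Section~\ref{sec:scope} discusses their welfare implications and scope.

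\paragraph{Related literature.}
The model is that of \citet{GH}, with $n$ values in place of two. \citet{Frankel} studies the optimality of discounted quotas. \citet{LMP} and \citet{LR} obtain long-run extremes of autonomy in delegation problems with independent draws. With independent draws, promised utility is a scalar, and long-run results typically rest on the martingale argument of \citet{TW}. With persistence it is a vector \citep{FP}, and even with transfers the first-order approach can fail \citep{BL}.

\citet{BKL} prove immiseration in an insurance problem with Markov types by combining a marginal-cost martingale with renewal after the highest report. Efficiency after the highest report also appears in \citet{Battaglini}. The highest report plays a similar role here, but allocations are bounded, so the principal cannot always move every type's utility by the same amount. \citet{GPT} prove long-run efficiency for patient players with transfers by perturbing the optimal mechanism within the full set of incentive constraints. The comparison with a strictly truthful mechanism in Lemma~\ref{lem:drift} is in the spirit of their method. The use of multipliers as state variables follows \citet{MM}.

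\citet{Wang} shows, for independent states, that a rolling quota of one favorable recommendation per long window leads a patient sender to reserve it for his best state. Lemma~\ref{lem:two} extends that observation to Markov values, and the rule in the example is his one-in-two quota. Lemma~\ref{lem:cone} uses the closure of difference constraints under coordinatewise maxima and minima \citep{Topkis,Wang}, here applied to logarithms of utilities.

\section{Model and Incentives}\label{sec:model}

\subsection{Environment}

In each period $t=1,2,\ldots$, a principal can supply one unit of a good at cost $c$. The agent privately observes his type $i_t\in I=\{1,\ldots,n\}$ and values the unit at $\theta_{i_t}$, where $0<\theta_1<\cdots<\theta_n$ and $\theta_1<c<\theta_n$. Types follow a Markov chain with a full-support initial distribution $\mu$ and a transition matrix $P$ with positive entries. Let $q$ be its stationary distribution, and put
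\[
p=\min_{i,j}P_{ij},\qquad d=\min_{i<n}(\theta_{i+1}-\theta_i),\qquad D=\theta_n/p.
\]
Both parties discount by $\delta\in(0,1)$. The principal commits to a mechanism and maximizes expected discounted value net of cost. The agent maximizes expected discounted value.

For $v\in\mathbb R^n$, write $\osc v=\max_jv_j-\min_jv_j$. Since all entries of $P$ are at least $p$, we have $\osc(Pv)\le(1-p)\osc v$.

\subsection{Mechanisms}

Let $H$ be the set of nonempty finite sequences of reports. The letter $h$ denotes an element of $H$, and $g$ an element of $H\cup\{\varnothing\}$. Write $gi$ for $g$ followed by $i$, and $gn^t$ for $g$ followed by $t$ reports of $n$. The set $H(h)$ consists of $h$ and its extensions. Under $\E_h$, the history $h_0=h$ is extended to $h_1,h_2,\ldots$ by running the chain from the last report in $h$.

A \emph{mechanism} is a map $x:H\to[0,1]$ giving the probability of supply. Conditioning on lottery outcomes adds nothing, since averaging over them preserves payoffs and truthfulness. Let $U^x_j(g)$ be the truthful continuation utility of an agent who has reported $g$ and has just learned that his type is $j$. It satisfies
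\[
U^x_j(g)=F^x_j(gj),\qquad\text{where}\quad F^x(h)=x(h)\,\theta+\delta PU^x(h)\in\mathbb R^n .
\]
Thus $F^x_j(gi)$ is the utility of type $j$ from reporting $i$ and being truthful afterward. Define the \emph{slack vector} $\sigma^x(gi)=U^x(g)-F^x(gi)$, whose $i$th coordinate is zero. By the one-shot deviation principle, $x$ is \emph{incentive compatible} (IC) exactly when $\sigma^x(h)\ge0$ for all $h$.

Let $C^x(h)=\E_h\sum_{t\ge0}\delta^tx(h_t)$ be discounted supply. The principal's payoff is
\[
W(x)=\sum_j\mu_j\bigl[U^x_j(\varnothing)-c\,C^x(j)\bigr].
\]
A mechanism is \emph{optimal} if it maximizes $W$ among IC mechanisms. All these quantities are continuous in $x$ under pointwise convergence, so an optimal mechanism exists. If $x$ is IC, so is its continuation $x^g(h)=x(gh)$. I omit the superscript $x$ when the mechanism is clear, and write $x_t=x(i_1\cdots i_t)$ along the truthful path.

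\subsection{The Two Long-Run Regimes}

\begin{definition}[Rationing]
A mechanism \emph{rations at $h$} if it vanishes at every history in $H(h)$ whose last report is not $n$. A \emph{rationing mechanism} is an IC mechanism that rations at every history.
\end{definition}

At the other extreme, supplying the good in every period gives the utility vector $\overline U=\sum_{t\ge0}\delta^tP^t\theta$. Call $G(g)=\overline U-U(g)\ge0$ the \emph{shortfall}. For $h=gi$,
\begin{equation}\label{eq:cheap}
U_i(g)\le\theta_nC(h),\qquad G_i(g)\ge\theta_1\Bigl[\frac1{1-\delta}-C(h)\Bigr].
\end{equation}
Every history has positive probability. The first inequality is therefore an equality exactly when $x$ rations at $h$. The second is an equality exactly when $x=1$ at all histories in $H(h)$ whose last report is not $1$.

\begin{lemma}[Two consequences of incentive compatibility]\label{lem:basic}
If $x$ is IC, then $\osc U(g)\le D$ for every $g$. If in addition $x(gn^t)=1$ for $t=1,\ldots,K$, then $G_j(g)\le\delta^K\theta_n/(1-\delta)$ for every $j$.
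\end{lemma}

A mechanism that withholds anything must thus sometimes refuse the highest report. Both theorems come from tracing the consequences of such a refusal. Appendix~\ref{app:all} proves this lemma and the results of the next section.

\section{Polarization at Every Discount Factor}\label{sec:all}

\subsection{Replacing a Continuation}

The principal can redesign the mechanism after one report without disturbing earlier incentives. It suffices that the type making that report is indifferent and that no other type is attracted.

\begin{lemma}[Replacement]\label{lem:replace}
Let $x$ be optimal and $h=gi$. Let $y$ be a mechanism that agrees with $x$ outside $H(h)$ and whose continuation $y^h$ is IC. Suppose $F^y(h)\le U^x(g)$, with equality in coordinate $i$. Then $y$ is IC and $C^y(h)\ge C^x(h)$. If equality holds, $y$ is optimal.
\end{lemma}

To find replacements, I need bounds on the ratios of different types' utilities. Let
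\[
\mathcal K=\bigl\{u\in\mathbb R^n_+:\ \theta_ju_k\le\theta_ku_j\ \text{and}\ \theta_ju_j\le\theta_ku_k\ \text{whenever }j<k\bigr\}.
\]
A positive vector lies in $\mathcal K$ when $|\log u_j-\log u_k|\le|\log\theta_j-\log\theta_k|$ for all $j,k$. The \emph{proportional bound condition} is
\begin{equation*}
Pu\in\mathcal K\qquad\text{for every }u\in\mathcal K.\tag{PB}
\end{equation*}
It is preserved under mixtures of transition matrices, and it holds in each of the following cases.
\begin{enumerate}
\item There are two types. Both coordinates of $Pu$ then lie between those of $u$.
\item The chain is a renewal chain: the type persists with probability $\rho$ and is otherwise drawn from $q$. Then $Pu$ is $\rho u$ plus a nonnegative constant.
\item Any two rows $j,k$ of $P$ admit a coupling $(j',k')$ with $|\log\theta_{j'}-\log\theta_{k'}|\le|\log\theta_j-\log\theta_k|$.
\item Every column of $P$ lies in $\mathcal K$. This includes all chains close enough to a given full-support independent process.
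\end{enumerate}

\begin{lemma}[Proportional bounds]\label{lem:cone}
Under \textup{(PB)}, every IC mechanism has $U(g)\in\mathcal K$ and $G(g)\in\mathcal K$ for all $g$.
\end{lemma}

\subsection{Absorption in Finite Time}

Let $\tau$ be the first date at which either $i_t=n$ and $x_t<1$, or $i_t=1$ and $x_t>0$.

\begin{theorem}[Absorption]\label{thm:all}
Suppose \textup{(PB)} holds. At every $\delta\in(0,1)$, every optimal mechanism has the following properties.
\begin{enumerate}
\item[(a)] If $x(gn)<1$, then $x$ rations at $gn$.
\item[(b)] If $x(g1)>0$, then $x=1$ at every strict extension of $g1$.
\item[(c)] If $\delta^K\theta_n/(1-\delta)<\theta_1$, then $\Pr(\tau>1+mK)\le(1-p^K)^m$ for all $m\ge0$.
\end{enumerate}
\end{theorem}

If the highest type is not fully served today, the principal can serve him more and scale down his continuation. This saves supply unless the continuation already serves only the highest type. By Lemma~\ref{lem:cone}, the exchange attracts no one else. Part (b) uses the opposite exchange for the lowest type.

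\begin{corollary}[All or nothing]\label{cor:select}
Under \textup{(PB)}, some optimal mechanism almost surely has either $x_t=0$ for all $t>\tau$ or $x_t=1$ for all $t>\tau$.
\end{corollary}

\section{Polarization for Arbitrary Markov Chains}\label{sec:patient}

Without (PB), moving the highest type's supply forward may attract a lower type with poor prospects, and the preceding argument fails. Patience provides a substitute. Fix an integer $N$ such that
\begin{equation}\label{eq:N}
(1-p)^N\,\frac{\theta_n^3}{\theta_1}\le\frac{d^2}{2},\qquad \Bigl[\frac2N+(1-p)^N\Bigr]D<d,
\end{equation}
and define
\[
\kappa=\frac{\theta_1d^2}{16\theta_n^2},\qquad
\overline\delta=1-\frac{\kappa\theta_1}{8N\theta_nD},\qquad
B=\frac{\theta_1}{N(1-\delta)}.
\]
The threshold $\overline\delta$ depends only on the values and on $p$.

\begin{theorem}[Polarization]\label{thm:patient}
Let $P$ be any transition matrix with positive entries, let $\delta\ge\overline\delta$, and let $x$ be optimal. Almost surely, either the path reaches a history at which $x$ rations, or $x_t\to1$. The first event has positive probability unless $x\equiv1$.
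\end{theorem}

For the rest of this section, $\delta\ge\overline\delta$. This implies
\begin{equation}\label{eq:small}
\delta^N\ge\frac12,\qquad (1-\delta)D\le\frac{\theta_nD}{B}\le\frac\kappa8\le\frac d2 .
\end{equation}
Appendix~\ref{app:patient} proves the lemmas and the proposition below.

\subsection{Low Promises}

\begin{lemma}[Two auxiliary mechanisms]\label{lem:two}
\leavevmode
\begin{enumerate}
\item[(a)] Some mechanism $z$ with values in $[1/4,3/4]$ has $\sigma^z_j(gi)\ge\kappa$ for all $g$ and all $j\ne i$.
\item[(b)] Some rationing mechanism gives every type an initial utility of at least $B$.
\end{enumerate}
\end{lemma}

The first mechanism charges for each report by reducing supply $N$ periods later. The second lets the agent take at most one unit in any $N$ consecutive periods.

Let $b_j\ge B$ be the supremum of $U^y_j(\varnothing)$ over rationing mechanisms $y$. Call $g$ \emph{low} if $U_j(g)<b_j$ for some $j$.

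\begin{lemma}[From a low promise to rationing]\label{lem:low}
If $x$ is optimal and $g$ is low, then $x$ rations at $gi$ for some $i$.
\end{lemma}

It remains to show that a refusal of the highest report puts a low history within reach.

\subsection{Multipliers and the Agent's Weight}

\begin{definition}[Priced mechanism]\label{def:priced}
A \emph{priced mechanism} $(x,r,\pi)$ consists of an IC mechanism $x$, a one-period history $r\in I$, and row vectors $\pi(h)\in\mathbb R^n$ for $h\in H(r)$. With $\nu(h)=\pi(h)\theta-c$, these satisfy the following conditions at every $h=gi\in H(r)$.
\begin{enumerate}
\item[(M1)] $\pi_j(h)\le0$ and $\pi_j(h)\sigma_j(h)=0$ for all $j\ne i$.
\item[(M2)] $\E_h\,\pi(h_1)=\pi(h)P$.
\item[(M3)] $x(h)=1$ if $\nu(h)>0$, and $x(h)=0$ if $\nu(h)<0$.
\item[(M4)] $\E_h\sum_{t\ge0}\delta^t\|\pi(h_t)\|_1<\infty$.
\end{enumerate}
It is \emph{secure} if no history in $H(r)$ is low.
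\end{definition}

The number $-\pi_j(gi)$ is the multiplier on type $j$'s constraint against reporting $i$. The \emph{continuation at} $gi\in H(r)$ is the priced mechanism $(x^g,i,\pi(g\,\cdot))$. Continuations of a secure priced mechanism are secure.

\begin{lemma}[Existence and compactness]\label{lem:mult}
\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is optimal, there is $\pi:H\to\mathbb R^n$ such that $(x,r,\pi)$ is a priced mechanism for every $r\in I$.
\item[(b)] Every sequence of priced mechanisms along which $\|\pi(r)\|_1$ is bounded has a subsequence, with a common $r$, that converges pointwise to a priced mechanism.
\end{enumerate}
\end{lemma}

For $h=gi$, define the agent's \emph{weight} and the \emph{incentive pressure} by
\[
\lambda(h)=\sum_j\pi_j(h),\qquad \gamma(h)=\sum_{j\ne i}|\pi_j(h)| .
\]
By (M2), $\lambda(h_t)$ is a martingale. The difficulty is that it has no evident bound. Persistence can make a large promise worthwhile even at a negative weight, because the promise relaxes earlier constraints. The next lemma supplies a lower bound for secure mechanisms.

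\begin{lemma}[Average incentive pressure]\label{lem:drift}
Every secure priced mechanism satisfies
\[
\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E_r\,\gamma(h_t)\le\frac{2\,[c+\theta_n\lambda(r)]}{\kappa}.
\]
In particular, $\lambda(r)\ge-c/\theta_n$.
\end{lemma}

\begin{proposition}[Secure mechanisms have high weights]\label{prop:secure}
Every secure priced mechanism satisfies $\lambda(r)>c/\theta_n$.
\end{proposition}

The proof finds a secure mechanism with the smallest possible weight. A martingale that starts at its lower bound is constant, and a constant weight of at most $c/\theta_n$ forces a low history.

A refusal of the highest report implies a weight of at most $c/\theta_n$. Together with compactness, the proposition therefore gives a uniform bound on the distance from a refusal to rationing.

\begin{lemma}[From a refusal to rationing]\label{lem:reach}
There is an integer $L$, depending only on the primitives, with the following property. If $x$ is optimal and $x(gn)<1$, then $x$ rations at some extension of $g$ by at most $L+1$ reports.
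\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:patient}]
Let $A$ be the event that the path reaches a history at which $x$ rations. Fix $\varepsilon>0$, and choose $K\ge1$ with $\delta^K\theta_n/(1-\delta)\le\varepsilon$. Suppose $\max_jG_j(g)>\varepsilon$. By Lemma~\ref{lem:basic}, $x(gn^t)<1$ for some $t\le K$. By Lemma~\ref{lem:reach}, $x$ then rations at an extension of $g$ by at most $K+L$ reports. For nonempty $g$, this gives $\Pr(A\mid g)\ge p^{K+L}$.

By L\'evy's zero--one law, $\Pr(A\mid i_1\cdots i_t)\to0$ almost surely on the complement of $A$. On that event, the shortfall exceeds $\varepsilon$ only finitely often. Taking $\varepsilon=1/m$ for $m=1,2,\ldots$ shows that the shortfall converges to zero. Since $\theta_1(1-x_{t+1})\le G_{i_{t+1}}(i_1\cdots i_t)$, it follows that $x_t\to1$. Finally, if $x\not\equiv1$, some shortfall is positive, so $x$ rations at some history and $\Pr(A)>0$.
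\end{proof}

\section{Welfare and Scope}\label{sec:scope}

Patience makes discounted losses small \citep{JS,ET}. The long-run loss, however, has a lower bound that does not depend on patience.

\begin{corollary}[Permanent inefficiency]\label{cor:welfare}
Suppose $\theta_{n-1}>c$, and suppose that \textup{(PB)} holds or $\delta\ge\overline\delta$. Under every optimal mechanism, almost surely,
\begin{multline*}
\limsup_{T\to\infty}\frac1T\sum_{t=1}^T(\theta_{i_t}-c)x_t\\
\le\sum_iq_i(\theta_i-c)_+-\min\{q_1(c-\theta_1),\ q_{n-1}(\theta_{n-1}-c)\}.
\end{multline*}
\end{corollary}
\begin{proof}
Almost surely, either type $n-1$ is eventually never served or $x_t\to1$. Apply the ergodic theorem to the chain.
\end{proof}

A statement about all optimal mechanisms cannot replace rationing with complete exclusion.

\begin{remark}[Rationing need not end in exclusion]\label{rem:ration}
Suppose $\delta\ge\overline\delta$ and $x\equiv1$ is not optimal. Under some optimal mechanism, with positive probability the agent is rationed while his continuation utility stays bounded away from zero.
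\end{remark}

Positivity of $P$ cannot be weakened to irreducibility and aperiodicity in either theorem. The unperturbed chain in the introduction has both properties and satisfies (PB), yet its optimal mechanisms are efficient forever when $\delta\ge4/9$. Appendix~\ref{app:scope} proves the remark and verifies the example.

\section{Conclusion}

Polarization in dynamic allocation without money does not depend on there being only two values. An optimal mechanism that withholds anything must sometimes refuse the highest report, and under either theorem each refusal carries a risk, bounded away from zero, of permanent rationing. Paths that avoid this risk forever must approach unconditional supply. Two questions remain open. One is whether polarization can fail for impatient players when (PB) fails. The other is how the probabilities of the two regimes depend on the chain.

\appendix

\section{Replacement and Absorption: Proofs}\label{app:all}

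\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $M=\sup_g\osc U(g)$, which is finite. Incentive compatibility gives
\[
U_k(g)-U_j(g)\le F_k(gk)-F_j(gk)\le\theta_n+(1-p)M .
\]
Hence $M\le\theta_n/p$. Next, $\overline U=\theta+\delta P\overline U$, so
\[
G(g)\le\overline U-F(gn)=[1-x(gn)]\,\theta+\delta PG(gn).
\]
Iterate $K$ times and use $G_j\le\theta_n/(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
Equality in coordinate $i$ gives $U^y(g)=U^x(g)$. Backward induction gives the same equality at every prefix of $g$. It holds trivially at the other histories outside $H(h)$. All slacks outside $H(h)$ are therefore unchanged, and those in $H(h)$ are nonnegative by assumption. Thus $y$ is IC. Since the agent's initial utilities are unchanged,
\[
W(y)-W(x)=-c\,\delta^{|h|-1}\Pr(h)\,[C^y(h)-C^x(h)],
\]
where $|h|$ is the length of $h$. Both remaining claims follow.
\end{proof}

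\begin{proof}[Proof of Lemma~\ref{lem:cone}]
The set $\mathcal K$ is a closed convex cone containing $\theta$. It is defined within $\mathbb R^n_+$ by inequalities of the form $u_k\le au_j$ with $a>0$, so it is closed under coordinatewise maxima and minima. Incentive compatibility gives, coordinatewise,
\begin{align*}
U(g)&=\max_i\bigl\{x(gi)\,\theta+\delta PU(gi)\bigr\},\\
G(g)&=\min_i\bigl\{[1-x(gi)]\,\theta+\delta PG(gi)\bigr\}.
\end{align*}
Each right-hand side defines a contraction on bounded functions of $g$. Under (PB), each maps $\mathcal K$-valued functions to $\mathcal K$-valued functions. Iterating from zero proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Part (a).} Let $h=gn$. For small $\alpha>0$, set
\[
y(h)=(1-\alpha)x(h)+\alpha\,U_n(g)/\theta_n,
\]
set $y=(1-\alpha)x$ at strict extensions of $h$, and set $y=x$ elsewhere. Since $x(h)<1$, this is a mechanism, and $y^h$ is IC. Moreover,
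\[
F^y(h)=(1-\alpha)F(h)+\alpha\,\frac{U_n(g)}{\theta_n}\,\theta\le U(g),
\]
because $U(g)\in\mathcal K$, and equality holds in coordinate $n$. Since $C^y(h)=(1-\alpha)C(h)+\alpha U_n(g)/\theta_n$, Lemma~\ref{lem:replace} gives $U_n(g)\ge\theta_nC(h)$. By \eqref{eq:cheap}, $x$ rations at $h$.

\emph{Part (b).} Let $h=g1$. For small $\alpha>0$, set
\[
y(h)=(1-\alpha)x(h)+\alpha\,[1-G_1(g)/\theta_1],
\]
set $y=(1-\alpha)x+\alpha$ at strict extensions of $h$, and set $y=x$ elsewhere. Since $x(h)>0$, this is a mechanism, and $y^h$ is IC. Moreover,
\[
F^y(h)=(1-\alpha)F(h)+\alpha\Bigl[\overline U-\frac{G_1(g)}{\theta_1}\,\theta\Bigr]\le U(g),
\]
because $G(g)\in\mathcal K$, and equality holds in coordinate $1$. Lemma~\ref{lem:replace} gives $1/(1-\delta)-G_1(g)/\theta_1\ge C(h)$. By \eqref{eq:cheap}, $x(hn^t)=1$ for all $t\ge1$. Lemma~\ref{lem:basic} then gives $G(h)=0$, which is the claim.

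\emph{Part (c).} Fix a nonempty $g$ by which $\tau$ has not occurred. If $x(g1)>0$, the next report triggers $\tau$ with probability at least $p$. Otherwise $G_1(g)\ge\theta_1$, so Lemma~\ref{lem:basic} gives $x(gn^t)<1$ for some $t\le K$. In both cases, $\tau$ occurs within $K$ further periods with probability at least $p^K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:select}]
The set of optimal mechanisms is compact. Choose one that maximizes $J(x)=\E\sum_{t\ge1}(\delta/2)^tx_t$. Suppose $x(h)<1$ at $h=gn$. Then $U_n(g)/\theta_n=C(h)$, so the replacement in part (a) is optimal. It changes $J$ by a positive multiple of
\[
\E_h\sum_{t\ge1}\bigl[\delta^t-(\delta/2)^t\bigr]x(h_t).
\]
Hence $x=0$ at every strict extension of $h$. Parts (b) and (c) complete the proof.
\end{proof}

\section{Arbitrary Markov Chains: Proofs}\label{app:patient}

\subsection{Auxiliary Mechanisms and Low Promises}

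\begin{proof}[Proof of Lemma~\ref{lem:two}]
\emph{Part (a).} Let $\overline\theta=q\theta$ and $a=\theta_1/(4\theta_n^2)$, and set
\[
z(i_1\cdots i_t)=\frac12+a\Bigl[\theta_{i_t}-\frac{\theta_{i_{t-N}}^2}{2\overline\theta\,\delta^N}\Bigr],
\]
omitting the last term when $t\le N$. Each term in the bracket has absolute value at most $\theta_n^2/\theta_1$, and they have opposite signs, so $z\in[1/4,3/4]$. A report affects supply only on its own date and $N$ periods later. Therefore
\begin{align*}
\sigma^z_j(gi)&=a\Bigl[\theta_j(\theta_j-\theta_i)-\frac{(P^N\theta)_j}{\overline\theta}\cdot\frac{\theta_j^2-\theta_i^2}{2}\Bigr]\\
&=a\Bigl[\frac{(\theta_j-\theta_i)^2}{2}-\Bigl(\frac{(P^N\theta)_j}{\overline\theta}-1\Bigr)\frac{\theta_j^2-\theta_i^2}{2}\Bigr].
\end{align*}
Since $\overline\theta=qP^N\theta$, we have $|(P^N\theta)_j-\overline\theta|\le(1-p)^N\theta_n$. For $j\ne i$, the first inequality in \eqref{eq:N} gives $\sigma^z_j(gi)\ge ad^2/4=\kappa$.

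\emph{Part (b).} Let the agent claim the good whenever he has not claimed it in the preceding $N-1$ periods. The mechanism that applies an optimal stationary claiming policy to his reports is IC. Its initial utility vector $V$ satisfies
\[
V_j=\max\bigl\{\theta_j+\delta^N(P^NV)_j,\ \delta(PV)_j\bigr\},
\qquad B\le\frac{\theta_1}{1-\delta^N}\le V_j\le\frac{\theta_n}{1-\delta^N},
\]
and $\osc V\le D$ by Lemma~\ref{lem:basic}. Fix $j<n$. Comparing with type $n$, the value of claiming is at most $V_n-d+(1-p)^ND$.

Type $j$ can instead wait until his type is $n$. The delay $S$ has mean at most $1/p$, so waiting is worth at least
\[
\E[\delta^S]\,V_n\ge V_n-\frac{(1-\delta)V_n}{p}\ge V_n-\frac{2D}{N}.
\]
The last step uses $(1-\delta^N)/(1-\delta)\ge N/2$. By \eqref{eq:N}, waiting is strictly better. Only type $n$ ever claims, so the mechanism rations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
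Choose a rationing mechanism $y$ whose initial utility vector $Y$ has $Y_j>U_j(g)$ for some $j$. Then $y\not\equiv0$. Any type can make a sequence of reports at which $y$ is positive, so all coordinates of $Y$ are positive. Let $i$ minimize $U_i(g)/Y_i$, and let $k\in[0,1)$ be the minimum.

Define $x'(gh)=ky(h)$ for $h\in H(i)$, and $x'=x$ elsewhere. Then
\[
F^{x'}(gi)=kF^y(i)\le kY\le U(g),
\]
with equality in coordinate $i$. Since $x'$ rations at $gi$, we have $C^{x'}(gi)=U_i(g)/\theta_n$. Lemma~\ref{lem:replace} and \eqref{eq:cheap} show that $x$ rations at $gi$, and that $x'$ is also optimal.
\end{proof}

\subsection{Properties of Multipliers}

Fix a priced mechanism and $h=gi\in H(r)$. For every $v\in\mathbb R^n$, (M1) gives
\begin{equation}\label{eq:split}
\pi(h)v=\lambda(h)v_i+\sum_{j\ne i}|\pi_j(h)|\,(v_i-v_j).
\end{equation}
Also $\|\pi(h)\|_1\le|\lambda(h)|+2\gamma(h)$.

Let $y$ be any IC mechanism, and put $\Delta=U^x-U^y$. Use $U^y(g)=F^y(h)+\sigma^y(h)$, the same identity for $x$, and conditions (M1) and (M2). The result is
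\begin{equation}\label{eq:step}
\pi(h)\Delta(g)=[\nu(h)+c]\,[x(h)-y(h)]-\pi(h)\sigma^y(h)+\delta\,\E_h\bigl[\pi(h_1)\Delta(h)\bigr].
\end{equation}
Iterating, and using (M4) to discard the terminal term, gives
\begin{multline}\label{eq:sum}
\pi(h)\Delta(g)-c\,[C^x(h)-C^y(h)]\\
=\E_h\sum_{t\ge0}\delta^t\Bigl\{\nu(h_t)[x(h_t)-y(h_t)]-\pi(h_t)\sigma^y(h_t)\Bigr\}.
\end{multline}
By (M3) and (M1), both $\nu(x-y)$ and $-\pi\sigma^y$ are nonnegative. Taking $y\equiv0$ gives
\begin{equation}\label{eq:positive}
\pi(h)U(g)\ge c\,C(h)\ge0 .
\end{equation}
By \eqref{eq:split} and Lemma~\ref{lem:basic}, it follows that $\lambda(h)U_i(g)+D\gamma(h)\ge0$. Hence
\begin{equation}\label{eq:negative}
\lambda(h)\ge-\frac DB\,\gamma(h)\qquad\text{if $g$ is not low.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
\emph{Part (a).} Fix $T$. Consider mechanisms $y$ that are arbitrary at histories of length at most $T$ and equal $(1-\alpha)x+\alpha z$ at longer histories, for some $\alpha\in[0,1]$. Slacks at histories longer than $T$ are automatically nonnegative. Thus $x$ solves the finite linear program of maximizing $W(y)$ over this family subject to $\sigma^y_j(gi)\ge0$ for $j\ne i$ and $|gi|\le T$.

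Let $\eta^T_j(gi)\ge0$ be multipliers for these constraints. They satisfy complementary slackness with $x$, and $x$ maximizes the Lagrangian $W(y)+\sum\eta^T_j(h)\sigma^y_j(h)$ over the family. Comparing with $y=z$ gives $\kappa\sum\eta^T_j(h)\le W(x)-W(z)$. Along a subsequence, $\eta^T$ therefore converges pointwise to a nonnegative summable $\eta$ that satisfies complementary slackness.

Put $m(h)=\delta^{|h|-1}\Pr(h)$ and $w(\varnothing)=\mu$. For $h=gi$, define recursively
\begin{gather*}
m(h)\pi_j(h)=-\eta_j(h)\quad(j\ne i),\qquad
m(h)\pi_i(h)=w_i(g)+\sum_{k\ne i}\eta_i(gk),\\
w(h)=\delta\,m(h)\pi(h)P .
\end{gather*}
Condition (M1) is immediate. The identity $\sum_km(hk)\pi(hk)=w(h)$ gives (M2). For (M4), let $A_t=\sum_{|h|=t}m(h)\|\pi(h)\|_1$. Then
\[
A_{t+1}\le\delta A_t+2\sum_{|h|=t+1}\sum_j\eta_j(h),
\]
so $\sum_tA_t<\infty$.

For (M3), define $\pi^T$, $w^T$, and $\nu^T$ from $\eta^T$ in the same way. For $|g|<T$, the identity $U^y_j(g)=F^y_j(gj)$ gives
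\begin{align*}
w^T(g)U^y(g)+\sum_i\sum_{j\ne i}\eta^T_j(gi)\sigma^y_j(gi)
&=\sum_im(gi)\pi^T(gi)F^y(gi)\\
&=\sum_i\Bigl\{m(gi)[\nu^T(gi)+c]\,y(gi)+w^T(gi)U^y(gi)\Bigr\}.
\end{align*}
Summing over $|g|<T$ shows that the Lagrangian equals $\sum_{|h|\le T}m(h)\nu^T(h)y(h)$ plus a function of $\alpha$. Thus (M3) holds for $\nu^T$ when $|h|\le T$. Each $\nu^T(h)$ converges to $\nu(h)$ along the subsequence, so (M3) holds for $\nu$.

\emph{Part (b).} Pass to a subsequence with a common $r$. Equation \eqref{eq:sum} with $h=r$ and $y=z$ gives
\[
\E_r\sum_{t\ge0}\delta^t\Bigl[\frac{|\nu(h_t)|}{4}+\kappa\gamma(h_t)\Bigr]\le\frac{\theta_n\|\pi(r)\|_1+c}{1-\delta}.
\]
Equation \eqref{eq:split} with $v=\theta$ gives $\theta_1|\lambda|\le|\nu|+c+\theta_n\gamma$. Hence $\E_r\sum_t\delta^t\|\pi(h_t)\|_1$ is bounded along the sequence. In particular, $\pi(h)$ is bounded along the sequence for each $h\in H(r)$, and a diagonal subsequence converges pointwise. Incentive compatibility and (M1)--(M3) pass to the limit, and Fatou's lemma gives (M4).
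\end{proof}

\subsection{Secure Mechanisms}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $\Delta=U^x-U^z$. For $t\ge1$, put
\[
\Gamma_t=\E_r\,\gamma(h_t),\qquad \Phi_t=\E_r\bigl[\pi(h_t)\Delta(h_{t-1})\bigr].
\]
Equation \eqref{eq:sum} gives $\Phi_t\ge-c/(1-\delta)$. Equation \eqref{eq:step} gives $\Phi_t\ge-c+\kappa\Gamma_t+\delta\Phi_{t+1}$, that is,
\[
\kappa\Gamma_t\le c+(1-\delta)\Phi_t+\delta(\Phi_t-\Phi_{t+1}).
\]
The coordinates of $\Delta$ are at most $\theta_n/(1-\delta)$ in absolute value, and $\osc\Delta\le2D$. By \eqref{eq:split},
\[
(1-\delta)\Phi_t\le\theta_n\,\E_r|\lambda(h_t)|+2(1-\delta)D\,\Gamma_t .
\]
Since $\lambda$ is a martingale and $h_{t-1}$ is not low, \eqref{eq:negative} gives
\[
\E_r|\lambda(h_t)|=\lambda(r)+2\,\E_r\max\{-\lambda(h_t),0\}\le\lambda(r)+\frac{2D}{B}\,\Gamma_t .
\]
By \eqref{eq:small}, $2(1-\delta)D+2\theta_nD/B\le\kappa/2$. The three displays therefore combine to
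\[
\frac\kappa2\,\Gamma_t\le c+\theta_n\lambda(r)+\delta(\Phi_t-\Phi_{t+1}).
\]
Average over $t\le T$, use the lower bound on $\Phi_{T+1}$, and let $T\to\infty$. The bound on $\lambda(r)$ follows because $\Gamma_t\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:secure}]
Suppose otherwise, and let $\ell$ be the infimum of $\lambda(r)$ over all secure priced mechanisms. By Lemma~\ref{lem:drift}, $-c/\theta_n\le\ell\le c/\theta_n$. Since continuations are secure, $\lambda\ge\ell$ throughout $H(r)$ in every secure priced mechanism.

\emph{The infimum is attained.} For $\varepsilon\in(0,1)$, choose a secure priced mechanism with $\lambda(r)\le\ell+\varepsilon$. By Lemma~\ref{lem:drift}, some $t$ satisfies
\[
\E_r\,\gamma(h_t)\le M:=1+2(2c+\theta_n)/\kappa .
\]
The variable $\lambda(h_t)-\ell$ is nonnegative and has mean at most $\varepsilon$. By Markov's inequality, some history $h$ has both $\gamma(h)\le3M$ and $\lambda(h)\le\ell+3\varepsilon$. The continuation at $h$ is secure, and its initial multiplier is bounded independently of $\varepsilon$.

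Let $\varepsilon\to0$ and apply Lemma~\ref{lem:mult}(b). The inequalities $U(h)\ge b$ pass to the limit. The limit is thus a secure priced mechanism $(x,r,\pi)$ with $\lambda(r)=\ell$. Since $\lambda$ is a martingale bounded below by $\ell$, it equals $\ell$ throughout $H(r)$.

\emph{The minimizer rations.} Let $i$ minimize $U_i(r)$, and put $h=ri$. By \eqref{eq:positive}, \eqref{eq:split}, and \eqref{eq:cheap},
\[
c\,C(h)\le\pi(h)U(r)\le\ell\,U_i(r)\le\frac{c}{\theta_n}\,U_i(r)\le c\,C(h).
\]
Equality holds throughout, so $x$ rations at $h$.

\emph{Rationing contradicts security.} For every $h'\in H(h)$, the continuation $x^{h'}$ is a rationing mechanism, so $U(h')\le b$. Security gives the reverse inequality. Hence $U(h')=b$ throughout $H(h)$. Type $1$'s constraint against reporting $n$ after $h'$ now reads
\[
\delta(Pb)_1\ge\theta_1x(h'n)+\delta(Pb)_1,
\]
so $x(h'n)=0$. Thus $x^h\equiv0$ and $b=U(h)=0$, contradicting $b_j\ge B$.
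\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Put $R=c/\theta_n+4c/d$. I first show that there is an $L$ such that every priced mechanism with $\|\pi(r)\|_1\le R$ and $\lambda(r)\le c/\theta_n$ has a low history of length at most $L$ in $H(r)$. If not, take a counterexample for each $L$ and apply Lemma~\ref{lem:mult}(b). The limit is secure and has $\lambda(r)\le c/\theta_n$, contradicting Proposition~\ref{prop:secure}.

Now let $x$ be optimal, with multipliers from Lemma~\ref{lem:mult}(a), and suppose $x(h)<1$ at $h=gn$. If $g$ is low, apply Lemma~\ref{lem:low}. Otherwise, note that $\nu(h)\le0$ by (M3). Equation \eqref{eq:split} with $v=\theta$ gives
\[
\theta_n\lambda(h)+d\,\gamma(h)\le c .
\]
By \eqref{eq:negative} and \eqref{eq:small}, $\theta_n\lambda(h)\ge-d\,\gamma(h)/2$. It follows that $\gamma(h)\le2c/d$ and $|\lambda(h)|\le c/\theta_n$, so $\|\pi(h)\|_1\le R$. Apply the first paragraph to the continuation at $h$. Some extension of $g$ by at most $L$ reports is low, and Lemma~\ref{lem:low} supplies one further report at which $x$ rations.
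\end{proof}

\section{Scope: Proofs and the Example}\label{app:scope}

\begin{proof}[Proof of Remark~\ref{rem:ration}]
Let $x$ be optimal, and let $V$ be the initial utility vector of the quota in Lemma~\ref{lem:two}(b). If $U(g)\ge V$ for all $g$, then $x$ has the stated property by Theorem~\ref{thm:patient}. Otherwise take a shortest $g$ with $U_j(g)<V_j$ for some $j$.

We have $U(g)\ne0$. If $g=\varnothing$, this holds because the quota gives the principal a positive payoff. If $g=g'i$, it holds because $U_i(g')\ge B>\theta_n$ by \eqref{eq:small}. As in the proof of Lemma~\ref{lem:low}, all coordinates of $U(g)$ are then positive. The replacement in that proof, applied to the quota, yields an optimal mechanism that follows the quota scaled by some $k>0$ after one further report. From then on, the agent is rationed and his utility is at least $k\delta^NB$.
\end{proof}

\paragraph{The instrument example.}
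Here $\theta=(1,4,5)$ and $c=2$. Suppose the laboratory claims the instrument exactly when it is available and the value is $4$ or $5$. The utilities when it is available satisfy
\[
V_2=4+\delta V_1,\qquad V_3=5+\delta V_1,\qquad
V_1=\delta\Bigl[\frac{V_1}{2}+\frac94+\frac{\delta V_1}{2}\Bigr].
\]
Types $2$ and $3$ would get only $\delta V_1$ by waiting. Type $1$ would get $1+\delta[V_1/2+\delta V_1/2]$ by claiming, which is at most $V_1$ when $\delta\ge4/9$. The rule is then incentive compatible and attains the first best. Hence every optimal mechanism almost surely serves the values $4$ and $5$ and refuses the value $1$ in every period.

For nonzero $u\in\mathcal K$, we have $(Pu)_2=(Pu)_3=u_1$ and $(Pu)_1/u_1\in[1/2,11/4]$, so (PB) holds. Mixing $P$ with a uniform redraw preserves (PB) and makes all entries positive. Theorem~\ref{thm:all} then applies at every discount factor.

\begin{thebibliography}{99}

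\bibitem[Battaglini(2005)]{Battaglini}
Battaglini, M. (2005). Long-term contracting with Markovian consumers. \emph{American Economic Review} 95, 637--658.

\bibitem[Battaglini and Lamba(2019)]{BL}
Battaglini, M. and R. Lamba (2019). Optimal dynamic contracting: The first-order approach and beyond. \emph{Theoretical Economics} 14, 1435--1482.

\bibitem[Bloedel et~al.(2025)]{BKL}
Bloedel, A. W., R. V. Krishna, and O. Leukhina (2025). Insurance and inequality with persistent private information. \emph{Econometrica} 93.

\bibitem[Escobar and Toikka(2013)]{ET}
Escobar, J. F. and J. Toikka (2013). Efficiency in games with Markovian private information. \emph{Econometrica} 81, 1887--1934.

\bibitem[Fernandes and Phelan(2000)]{FP}
Fernandes, A. and C. Phelan (2000). A recursive formulation for repeated agency with history dependence. \emph{Journal of Economic Theory} 91, 223--247.

\bibitem[Frankel(2016)]{Frankel}
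Frankel, A. (2016). Discounted quotas. \emph{Journal of Economic Theory} 166, 396--444.

\bibitem[Garrett et~al.(2018)]{GPT}
Garrett, D., A. Pavan, and J. Toikka (2018). Robust predictions in dynamic screening. Working paper.

\bibitem[Guo and H\"orner(2020)]{GH}
Guo, Y. and J. H\"orner (2020). Dynamic allocation without money. TSE Working Paper 20-1133.

\bibitem[Jackson and Sonnenschein(2007)]{JS}
Jackson, M. O. and H. F. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75, 241--257.

\bibitem[Li et~al.(2017)]{LMP}
Li, J., N. Matouschek, and M. Powell (2017). Power dynamics in organizations. \emph{American Economic Journal: Microeconomics} 9, 217--241.

\bibitem[Lipnowski and Ramos(2020)]{LR}
Lipnowski, E. and J. Ramos (2020). Repeated delegation. \emph{Journal of Economic Theory} 188, 105040.

\bibitem[Marcet and Marimon(2019)]{MM}
Marcet, A. and R. Marimon (2019). Recursive contracts. \emph{Econometrica} 87, 1589--1631.

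\bibitem[Thomas and Worrall(1990)]{TW}
Thomas, J. and T. Worrall (1990). Income fluctuation and asymmetric information: An example of a repeated principal-agent problem. \emph{Journal of Economic Theory} 51, 367--390.

\bibitem[Topkis(1998)]{Topkis}
Topkis, D. M. (1998). \emph{Supermodularity and Complementarity}. Princeton University Press.

\bibitem[Wang(2026)]{Wang}
Wang, H. (2026). Observable self-restraint in repeated cheap talk. arXiv preprint.

\end{thebibliography}
\end{document}
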